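\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\vect}{\mathbf{t}}
\newcommand{\half}{\lfloor n/2\rfloor}
\newcommand{\lo}{\mathit{lo}}
\newcommand{\hi}{\mathit{hi}}

\begin{document}
\title{Campaign Management under Bucklin and Fallback Voting:\\ Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schlotter, Faliszewski, and Elkind showed that shift bribery is solvable in
polynomial time for the Bucklin rule, the Fallback rule, and the simplified
variants of both. We prove all four results by a single short argument. Once a
round and a score are fixed, each vote falls into one of three types, and each
type affects at most one score of one rival. Choosing a bribery is then an
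assignment problem. We also give a short proof of their fixed-parameter
algorithm for support bribery. It handles positive and negative cost functions
together and runs in single-exponential time.
\end{abstract}

\section{Introduction}

Approval voting rewards candidates who are acceptable to many voters, but it
ignores how a voter ranks the candidates she accepts. The Bucklin rule uses
rankings to look for broad support: it reads the ballots one position at a time
and stops as soon as some candidate has appeared on a majority of them. The
Fallback rule of Brams and Sanver~\cite{BS} does the same, but reads each ballot
only down to the voter's approval threshold. Each rule has a simplified variant
that elects everybody who has a majority when the count stops.

A campaign for a candidate $p$ can influence such an election in two ways. In
\emph{shift bribery}~\cite{EFS} it pays voters to rank $p$ higher, and in
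\emph{support bribery} it pays them to move their thresholds. Schlotter,
Faliszewski, and Elkind~\cite{SFE} proved that an optimal shift bribery can be
found in polynomial time under all four rules (Theorems~5--8 of the arXiv
version). For the simplified rules they use two nested dynamic programs. For the
classic Bucklin rule they narrow the winning round down to three possibilities,
and handle two of them greedily and the third by a circulation in a six-layer
network. For the classic Fallback rule they outline the necessary changes.

Our main contribution is one short proof for all four rules. The difficulty in
the problem is that a single bribe can hurt two rivals: shifting $p$ far enough
takes a point from one rival in round $r$ and from another in round $r-1$. This
coupling disappears if we keep the books differently. In round $r-1$ we count
the points that rivals \emph{lose} because $p$ is ranked high, and in round $r$
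the points that they \emph{gain} because $p$ is ranked low. No vote does both.
It therefore suffices to assign each voter to one bin, subject to bounds on the
contents of the bins. We need no analysis of the winning round, no greedy or
exchange argument, and no dynamic programming, and approval thresholds do not
require a separate construction.

The other exact algorithm of~\cite{SFE} for making $p$ win (Theorem~10 there)
shows that support bribery is fixed-parameter tractable in the total change
$\beta'$ of the thresholds, provided that they can move in only one direction.
That proof uses a search tree for one direction, and color-coding with matching
for the other. We treat both directions at once, and the dependence on the
parameter improves from $2^{O(\beta'^2)}$ to $2^{O(\beta')}$. We do not revisit
the hardness and approximation results of~\cite{SFE}.

Several ingredients come from earlier work. Guessing the final score of $p$ and
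then solving a flow problem goes back at least to Faliszewski~\cite{F}. Guessing
the round and the score, flows with lower bounds, and color-coding~\cite{AYZ}
all appear in~\cite{SFE}. Describing Bucklin winners by inequalities on two
consecutive rounds is standard; Kouteck\'y et al.~\cite{KMVS}, for instance, do
so to solve a fractional version of shift bribery by linear programming.
Polynomial-time algorithms are also known for distance-constrained
bribery~\cite{D} and safe shift bribery~\cite{KMD} under the simplified Bucklin
rule, and for destructive shift bribery under both Bucklin rules~\cite{KF}. What
we add to the main theorem is the bookkeeping above and the resulting reduction,
which we have not seen elsewhere.

Section~\ref{sec:prelim} fixes the notation and states the two standard tools
that we use. Section~\ref{sec:shift} contains the whole proof for shift bribery,
Section~\ref{sec:support} deals with support bribery, and
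Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}

An \emph{election} consists of a set $C$ of $m$ candidates and voters
$v^1,\dots,v^n$. Voter $v^i$ has a linear order on $C$ and an \emph{approval
count} $\ell^i\in\{0,\dots,m\}$; she approves her top $\ell^i$ candidates. One
candidate $p$ is designated, and all others are called \emph{rivals}.

\medskip\noindent{\bf Voting Rules\ }
In \emph{round} $j\in\{0,\dots,m\}$, voter $v^i$ \emph{supports} her top
$\min(j,\ell^i)$ candidates. The \emph{score} $s_j(c)$ is the number of voters
who support $c$ in round $j$; it is non-decreasing in $j$. If $s_j(c)>n/2$, then
$c$ \emph{has a majority} in round $j$. The \emph{deciding round} is the first
round in which somebody has a majority, or round $m$ if this never happens.

The \emph{Fallback rule} elects the candidates with the highest score in the
deciding round. The \emph{simplified Fallback rule} elects all candidates who
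have a majority in that round, and agrees with Fallback if there are none. The
\emph{Bucklin rule} and the \emph{simplified Bucklin rule} are the special cases
in which $\ell^i=m$ for all $i$. Finally, \emph{SP-AV} elects the candidates
that maximize $s_m$.

\medskip\noindent{\bf Campaign Management\ }
Costs are non-negative integers or $+\infty$. An action is \emph{successful} if
it makes $p$ one of the winners, and \emph{optimal} if it is a cheapest
successful action. If no successful action has finite cost, an algorithm has to
report this.

\begin{definition}
In \textsc{shift bribery} we are given an election and, for each voter $v^i$, a
non-decreasing cost function $\pi^i$ on $\{0,\dots,m\}$ with $\pi^i(0)=0$. A
\emph{shift action} $\vect=(t_1,\dots,t_n)$ moves $p$ up by $t_i$ positions in
the order of $v^i$ (stopping at the top) and costs $\sum_i\pi^i(t_i)$. The task
is to find an optimal shift action.
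\end{definition}

\begin{definition}
In \textsc{support bribery} we are given an election and, for each voter $v^i$,
a cost function $\sigma^i$ on $\{-\ell^i,\dots,m-\ell^i\}$ with $\sigma^i(0)=0$
that is non-decreasing away from $0$. A \emph{push action} $\vect$ replaces each
$\ell^i$ by $\ell^i+t_i$ and costs $\sum_i\sigma^i(t_i)$. The task is to find an
optimal push action.
\end{definition}

A function $\sigma^i$ is \emph{positive} if $\sigma^i(t)=+\infty$ for all $t<0$,
and \emph{negative} if this holds for all $t>0$. The \emph{size} of a push
action is $\sum_i|t_i|$, and $\beta'(I)$ is the least size of an optimal push
action for the instance $I$. As in~\cite{SFE}, the parameter of a parameterized
problem is supplied with the input.

\medskip\noindent{\bf Algorithmic Tools\ }
Consider a directed multigraph with integer supplies and demands at its
vertices, non-negative integer costs on its arcs, and optional integer lower and
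upper bounds on the (non-negative) flow on each arc. In polynomial time one can
decide whether a feasible flow exists and, if so, find a minimum-cost feasible
flow that is integral~\cite{AMO}.

The second tool is needed only in Section~\ref{sec:support}. Given a set $J$ and
an integer $K\ge1$, one can list in time $2^{O(K)}|J|^{O(1)}$ a
\emph{$K$-perfect family} of colorings $J\to\{1,\dots,K\}$: for every subset of
$J$ with at most $K$ elements, some coloring in the family is injective on that
subset~\cite{AYZ,NSS}.

\section{Shift Bribery}\label{sec:shift}

Since the Bucklin rules are special cases, it is enough to consider the two
Fallback rules. We first express the victory of $p$ by bounds on scores.

A \emph{target} is a pair $(r,q)$ with $r\in\{1,\dots,m\}$ and
$q\in\{0,\dots,n\}$ such that $q>n/2$ or $r=m$. Put $u=n$ if the rule is
simplified and $q>n/2$, and put $u=q$ otherwise. An election \emph{meets} the
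target if, for every rival $c$,
\begin{equation}\label{eq:target}
  s_{r-1}(c)\le\half,\qquad s_r(c)\le u,\qquad s_r(p)\ge q .
\end{equation}

\begin{lemma}\label{lem:target}
Candidate $p$ wins if and only if the election meets some target.
\end{lemma}
\begin{proof}
Suppose that $p$ wins. Let $r$ be the deciding round and let $q=s_r(p)$. If
$q\le n/2$, then nobody has a majority in round $r$, so $r=m$. Thus $(r,q)$ is a
target. The first inequality in~\eqref{eq:target} holds by the choice of $r$.
The second holds because either $u=n$ or $p$ has the highest score in round $r$.

Conversely, suppose that $(r,q)$ is met. As $p$ has a majority in round $r$ or
$r=m$, the deciding round is at most $r$. If it is less than $r$, then somebody
has a majority in it; by the first inequality only $p$ can, so $p$ wins. If it
equals $r$, then either $u=q$ and $p$ has the highest score in it, or the rule
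is simplified and $p$ has a majority in it. In both cases $p$ wins.
\end{proof}

\begin{theorem}\label{thm:shift}
\textsc{shift bribery} is solvable in polynomial time for the Bucklin,
simplified Bucklin, Fallback, and simplified Fallback rules.
\end{theorem}
\begin{proof}
There are at most $m(n+1)$ targets. By Lemma~\ref{lem:target}, it suffices to
find, for a fixed target $(r,q)$, a cheapest shift action after which the target
is met.

\medskip\noindent\emph{Three types of votes.}\quad
Shifting $p$ does not change the order of the rivals. A voter who supports $h$
candidates in some round supports either her top $h$ rivals, or $p$ and her top
$h-1$ rivals. Hence, if $0<h<m$, she supports exactly one of $p$ and her $h$-th
rival, whom we call her \emph{marginal rival} in that round. Her support for
everybody else is independent of the shift.

After the shift, each vote is of exactly one of the following types.
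\begin{itemize}
\item It is \emph{early} if it supports $p$ already in round $r-1$. Such a vote
  has a marginal rival in round $r-1$, and we \emph{label} it with that rival.
\item It is \emph{on time} if it supports $p$ in round $r$ but not in round
  $r-1$.
\item It is \emph{late} if it does not support $p$ in round $r$. Unless it
  approves nobody, such a vote has a marginal rival in round $r$, and we label
  it with that rival.
\end{itemize}
For a rival $c$, let $a(c)$ be the number of voters $v^i$ who have $c$ among
their top $\min(r-1,\ell^i)$ rivals, and let $b(c)$ be the number who have $c$
among their top $\min(r,\ell^i)-1$ rivals (voters with $\ell^i=0$ count for
neither). These numbers do not depend on the shift action. The scores after the
action are
\begin{equation}\label{eq:scores}
\begin{aligned}
  s_{r-1}(c)&=a(c)-\#\{\text{early votes labeled }c\},\\
  s_r(c)&=b(c)+\#\{\text{late votes labeled }c\},\\
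  s_r(p)&=\#\{\text{votes that are early or on time}\}.
\end{aligned}
\end{equation}

\medskip\noindent\emph{The assignment problem.}\quad
Take a vertex of supply $1$ for each voter, two vertices $E_c$ and $L_c$ for
each rival $c$, a vertex $P$, and a sink $T$ of demand $n$. For each voter $v^i$
and each $t$ with $\pi^i(t)<+\infty$, add an arc of cost $\pi^i(t)$ leaving
$v^i$. Its head records the result of shifting $p$ by $t$ in this vote: it is
$E_c$ for an early vote labeled $c$, it is $P$ for an on-time vote, it is $L_c$
for a late vote labeled $c$, and it is $T$ if $\ell^i=0$. Finally, add the
following arcs of cost $0$:
\[
\begin{array}{ll}
  E_c\to P & \text{with lower bound } a(c)-\half,\\[2pt]
  L_c\to T & \text{with upper bound } u-b(c),\\[2pt]
  P\to T   & \text{with lower bound } q.
\end{array}
\]
Ignore the bounds for a moment. An integral flow selects one arc out of each
voter, and this determines the rest of the flow, since each of $E_c$, $L_c$, $P$
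has a single outgoing arc. So integral flows correspond one-to-one to shift
actions of finite cost, and the costs agree. The flows on the three displayed
arcs are the three counts in~\eqref{eq:scores}. The three bounds are therefore
exactly the three inequalities~\eqref{eq:target}, and a minimum-cost integral
feasible flow is a cheapest shift action that meets the target.

We return the cheapest action found over all targets. If no network has a
feasible flow, then no successful action has finite cost.
\end{proof}

The proof uses neither the monotonicity of the costs nor the direction of the
shifts. It applies unchanged when each voter names an arbitrary price for each
position of $p$.

\section{Support Bribery}\label{sec:support}

Targets also simplify support bribery. If thresholds move in only one direction,
then changes cannot cancel, and a small action touches few of the scores
in~\eqref{eq:target}. We separate these scores by color-coding and guess how far
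each color moves.

\begin{theorem}\label{thm:support}
Let $I$ be an instance of \textsc{support bribery} for SP-AV, Fallback, or
simplified Fallback in which all cost functions are positive or all are
negative. Given $I$ and a positive integer $k\ge\beta'(I)$, an optimal push
action can be found deterministically in time $2^{O(k)}|I|^{O(1)}$.
\end{theorem}
\begin{proof}
For SP-AV, use the targets $(m,q)$ with $u=q$ and omit the first inequality
of~\eqref{eq:target}; Lemma~\ref{lem:target} then holds by the definition of the
rule. We try all targets, so fix one. Call the scores that it bounds
\emph{counters}, and let $J$ be the set of counters. Each candidate has at most
two of them. Changing $\ell^i$ by $t$ thus affects a set $J(i,t)$ of at most
$2|t|$ counters, each by exactly one.

The \emph{load} of a counter $j$ under an action $\vect$ is the number of
indices $i$ with $j\in J(i,t_i)$. All pushes of finite cost go in the same
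direction, so the load of a counter determines its final value. Hence we can
compute intervals $[\lo_j,\hi_j]\subseteq[0,n]$ such that an action of finite
cost meets the target if and only if the load of each $j$ lies in
$[\lo_j,\hi_j]$. Let $F=\{j\mid\lo_j>0\}$. An action of size at most $k$ has
total load at most $2k$, so we discard the target if $|F|>2k$ or some interval
is empty.

\medskip\noindent\emph{The algorithm.}\quad
Try each coloring in a $2k$-perfect family on $J$, after giving every counter in
$F$ a new color of its own. Call the resulting coloring $\chi$; it has at most
$4k$ colors. Try each vector $y$ of non-negative integers, indexed by the
colors, that has sum at most $2k$ and satisfies $y_{\chi(j)}\ge\lo_j$ for all
$j\in F$. There are at most $\binom{6k}{2k}$ such vectors. Call a pair $(i,t)$
\emph{allowed} if $\sigma^i(t)$ is finite and $y_{\chi(j)}\le\hi_j$ for all
$j\in J(i,t)$.

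Among the actions made of allowed pairs, find a cheapest one whose total load on
each color $\gamma$ equals $y_\gamma$. To do so, let the vector $d(i,t)$ count
the members of $J(i,t)$ of each color, and for $0\le w\le y$ compute
\[
  f(i,w)=\min\{f(i-1,w-d(i,t))+\sigma^i(t)\mid
      (i,t)\text{ is allowed},\ d(i,t)\le w\},
\]
starting from $f(0,0)=0$ and $f(0,w)=+\infty$ for $w\ne0$. The required cost is
$f(n,y)$, and if it is finite, backtracking gives the action. There are
$\prod_\gamma(y_\gamma+1)\le2^{2k}$ vectors $w$, so the total running time is as
claimed. We return the cheapest action found, if there is one.

\medskip\noindent\emph{Correctness.}\quad
Every action found meets its target. Indeed, a counter $j$ with positive load
belongs to $J(i,t)$ for an allowed pair, so its load is at most
$y_{\chi(j)}\le\hi_j$. A counter $j\in F$ is alone in its color, so its load
equals $y_{\chi(j)}\ge\lo_j$.

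Now let $\vect$ be an optimal action of finite cost and size at most $k$, and
consider a target that it meets. At most $2k$ counters have positive load, and
they include $F$. Some $\chi$ is injective on these counters. Let $y$ list the
total loads of the colors under $\vect$. For each counter $j$ with positive
load, $y_{\chi(j)}$ is the load of $j$ and so lies in $[\lo_j,\hi_j]$. Thus $y$
is tried and all pairs $(i,t_i)$ are allowed, so $f(n,y)$ is at most the cost of
$\vect$.
\end{proof}

\section{Conclusions and Future Work}\label{sec:concl}

Under the Bucklin and Fallback rules, the victory of $p$ is certified by bounds
on the scores in two consecutive rounds. In shift bribery each vote contributes
to at most one of the bounds on rivals, which yields an assignment problem. In
one-directional support bribery a small action contributes to few bounds, which
permits color-coding. The restriction to one direction cannot be dropped unless
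$\mathrm{FPT}=\mathrm{W}[1]$, by the hardness results of~\cite{SFE}.

Our algorithm for shift bribery solves $O(mn)$ flow problems. For a fixed round
and a classic rule, consecutive networks differ only by unit changes in some
bounds, and it would be interesting to know how much time can be saved by
solving them together.

\end{document}
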